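\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\parabold}[1]{\smallskip\noindent\textbf{#1}}
\newenvironment{pfof}[1]{\par\medskip\noindent\textbf{Proof of #1:} }{\qed\par\medskip}

\title{Gy\H{o}ri-Lov\'asz Partitions with Many Parts\\ and Hardness of Arbitrary Partitionability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Gy\H{o}ri-Lov\'asz Partitions with Many Parts}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The Gy\H{o}ri-Lov\'asz theorem splits a $k$-connected graph into $k$ connected parts of prescribed sizes.
We ask what happens when the number of parts is unrestricted.

J\"unger, Reinelt and Pulleyblank showed in 1985 that, for every $s$, the edges of a $4$-edge-connected graph
can be divided into connected parts of size $s$ and at most one smaller part.
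This fails for $2$-edge-connected graphs, and the case of $3$-edge-connected graphs was left open.
We show that it fails there too: for every sufficiently large $s$, there is a cubic planar counterexample.

A graph is \emph{arbitrarily partitionable} if its vertices can be divided into connected parts of any prescribed sizes.
We prove that recognizing such graphs is \NP-hard, even among $3$-connected cubic planar graphs.
To our knowledge, this is the first hardness result for the problem.

Both results come from one intermediate theorem about weighted partitions.
For suitable weights, a partition into nearly equal parts forces a tree of edge-disjoint paths on the heavy vertices.
Its converse follows from the Gy\H{o}ri-Lov\'asz theorem.
\end{abstract}

\section{Introduction}\label{sect:intro}

\emph{Connected partitioning} asks for a division of a graph into pieces which are connected and have specified sizes.
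It models the sharing of a network, a map or a workload among users, each of whom needs a contiguous share.
High connectivity guarantees such a division when there are few users.
A Hamiltonian path guarantees one for any number of users, since it can be cut into intervals.
Little is known about what can replace the Hamiltonian path.
We address two long-standing questions of this kind.
\begin{itemize}
\item[(A)] \emph{Does $3$-edge-connectivity suffice for dividing the edges into equal connected parts?}
We show that it does not, even for cubic planar graphs, and even if a small relative error is allowed.
\item[(B)] \emph{Can one efficiently recognize the graphs whose vertices can be divided into connected parts of all prescribed sizes?}
We show that this is \NP-hard.
\end{itemize}

We treat vertices and edges together.

\begin{definition}
The \emph{items} of a graph are its vertices in \emph{vertex mode}, and its edges in \emph{edge mode}.
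A \emph{connected partition} is a partition of the items into non-empty parts, each of which induces a connected subgraph.
The \emph{size} of a part is its number of items.
\end{definition}

We recall the following theorem. Chen et al.~\cite{CKLRSV} proved it topologically,
and Chandran, Cheung and Issac~\cite{CCI} proved it by a local search.

\begin{theorem}[Generalized Gy\H{o}ri-Lov\'asz theorem~\cite{CKLRSV,CCI}]\label{thm:GL}
Let $G$ be a $k$-connected graph with positive integer vertex weights $w$, the largest being $w_{\max}$.
Let $v_1,\dots,v_k$ be distinct vertices, and let $a_i\ge w(v_i)$ be integers whose sum is the total weight.
Then the vertices have a connected partition $V_1,\dots,V_k$ with $v_i\in V_i$ and $w(V_i)\le a_i+w_{\max}-1$ for all $i$.
\end{theorem}

With unit weights the sizes are met exactly, which is the theorem of Gy\H{o}ri~\cite{Gyori} and Lov\'asz~\cite{Lovasz}.
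It is noted in~\cite{CCI} that divisibility rules out an exact version for general weights.
A similar kind of arithmetic obstruction appears in the proof of our main theorem.

\begin{theorem}\label{thm:main}
Let $B$ be a $3$-connected cubic graph on $b$ vertices. Put $N=12(b-1)$ and $\eps=1/(12N^2)$, and let $s\ge 24N^2$ be an integer.
In either mode, one can construct in time polynomial in $b$ and $s$ a $3$-connected cubic graph $G$ with exactly $Ns$ items,
planar if $B$ is planar, such that:\\
(a) if $B$ is Hamiltonian, then $G$ is Hamiltonian;\\
(b) if $B$ is not Hamiltonian, then $G$ has no connected partition with all sizes in $[(1-\eps)s,(1+\eps)s]$.
\end{theorem}

Thus $G$ either admits every list of sizes, or fails even to approximate the list $(s,\dots,s)$.

\parabold{Edge Partitions, Arbitrary Partitionability and Our Results.}
An \emph{$s$-partition} is a connected partition of the edges in which every part has size $s$, except that one part may be smaller.
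J\"unger, Reinelt and Pulleyblank~\cite{JRP} proved that a $k$-edge-connected graph has a $(k+1)$-partition for $k=1,2,3$.
They showed that the part size cannot be raised by one for $k=1,2$, and that a $4$-edge-connected graph has an $s$-partition for every $s$.
This leaves one value of $k$ for which it was unknown whether all $s$ are possible. We settle it.

\begin{corollary}\label{co:edge}
For every $s\ge 7\cdot 10^6$, there is a $3$-edge-connected cubic planar graph with no $s$-partition.
If planarity is not required, $s\ge 3\cdot 10^5$ suffices.
For the same values of $s$, there are such graphs of order divisible by $s$ with no partition into connected sets of $s$ vertices.
\end{corollary}

A graph is \emph{arbitrarily partitionable} (AP) if, for every list of positive integers summing to its order,
its vertices have a connected partition with those sizes.
The notion was introduced by Barth, Baudon and Puech~\cite{BBP}.
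Recognition is polynomial for trees with three leaves~\cite{BBP} and for split graphs~\cite{BKW}.
For general graphs it lies in $\Pi_2^p$, and the question of its complexity goes back to Barth and Fournier~\cite{BF}; see also~\cite{BKW,Bensmail16}.

Realizing one \emph{given} list has long been known to be \NP-hard~\cite{DF}; see~\cite{WBHK} for a recent planar result.
These reductions do not settle the recognition problem, because there a yes-instance must realize all lists.
Theorem~\ref{thm:main} removes this difficulty, since its yes-instances are Hamiltonian.

\begin{corollary}\label{co:hard}
Each of the following properties is \NP-hard to decide for $3$-connected cubic planar graphs:
\begin{enumerate}
\item the graph is AP;
\item the graph has an $s$-partition for every $s$;
\item for any number of agents with non-negative additive valuations of the vertices,
all vertices can be allocated in connected bundles which are envy-free up to one vertex (EF1).
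\end{enumerate}
\end{corollary}

The third property is the EF1 guarantee studied by Bil\`o et al.~\cite{Bilo}; see~\cite{BCTZ} for recent work.
Bensmail~\cite{Bensmail23} asked whether large toughness forces a graph to be AP, which would weaken Chv\'atal's toughness conjecture.
He gave non-AP graphs with toughness about $5/4$. Our examples raise this value.

\begin{corollary}\label{co:tough}
There are $3/2$-tough graphs which are not AP.
\end{corollary}

\parabold{Connectors and the Gy\H{o}ri-Lov\'asz Theorem.}
Consider a small graph in which some vertices, the \emph{terminals}, stand for large subgraphs.
A \emph{connector} is a family of edge-disjoint paths between terminals which links all of them together.
We show that connectors determine whether Theorem~\ref{thm:GL} extends from the large subgraphs to the whole graph.
Without a connector, suitable weights force an error proportional to the part size (Theorem~\ref{thm:necessary}).
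With a connector, the error is bounded by the number of remaining vertices (Theorem~\ref{thm:sufficient}).

\parabold{Further Related Work.}
Connectors were studied by West and Wu~\cite{WW} in connection with Steiner tree packing.
\v{C}ada and Kaiser~\cite{CK} disproved their conjecture by exhibiting $3$-edge-connected terminal sets with no connector.
That phenomenon is therefore not new. We give a self-contained construction because we need planarity and a link to Hamiltonicity.
What is new is the connection between connectors and partitions with prescribed sizes.

Hajiaghayi et al.~\cite{HJKM} recently gave a polynomial-time algorithm for the Gy\H{o}ri-Lov\'asz theorem.
Whether every $3$-connected cubic graph of order divisible by $3$ splits into connected triples is a well-known problem~\cite{Kelmans}.
Corollary~\ref{co:edge} shows that its analogue for large part sizes is false.

\parabold{Notation.}
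Graphs are finite and simple unless stated otherwise. A graph is \emph{Hamiltonian} if it has a spanning cycle.
For cubic graphs, $3$-connectivity and $3$-edge-connectivity coincide.

\section{Technical Overview}\label{sect:overview}

Our method loosely resembles that of~\cite{CCI}: work with weights, pass weight along chains of parts while keeping the sizes under control,
and examine a state in which no such move is left.
In~\cite{CCI}, a stuck state would exhibit a small cut. We move weight around closed chains, and a stuck state is a forest.
Cancelling cycles in this way is a standard rounding step from scheduling~\cite{LST},
which Casel et al.~\cite{CFINZ} also used for connected partitions.

The weights are chosen to make the forest rigid.
Every terminal except one falls slightly short of a multiple of $s$.
No group of these terminals can settle its deficit alone, so the forest is a single tree.
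Moreover, each of them must supply almost all of the part above it in the tree.
Hence no part serves two terminals below it, and the parts contain a connector.
This is done in Section~\ref{sect:connector}. The converse is in Section~\ref{sect:upper}.

In Section~\ref{sect:lower} we replace every vertex of a cubic graph by a seven-vertex gadget.
A counting argument shows that a connector can then branch or end in at most two gadgets.
Starting from four copies of $B$, it must therefore trace a Hamiltonian cycle in one of them.

\section{Nearly Equal Parts Force a Connector}\label{sect:connector}

\subsection{Key Combinatorial Notions}

\parabold{Skeletons and Connectors.}
A \underline{skeleton} $(S,T)$ is a connected graph $S$ with a set $T$ of $N\ge2$ \underline{terminals},
such that every other vertex has degree at most $3$. The other vertices are called \underline{junctions}.
A \underline{$T$-path} is a path whose two ends, and no other vertices, are terminals.
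A \underline{connector} is a family of pairwise edge-disjoint $T$-paths such that the multigraph on $T$,
with one edge joining the ends of each path, is connected.

We use two immediate facts. By discarding paths, we may assume that this multigraph is a tree.
Also, a junction lies on at most one path of a connector, since two paths would use four edges at it.

\parabold{Inflations.}
An \underline{inflation} $G$ of $(S,T)$ replaces each terminal $t$ by a connected graph $X_t$, its \underline{body}.
Each edge of $S$ at $t$ is reattached to some vertex of $X_t$.
Contracting the bodies thus gives back $S$.
The \underline{weight} $w(t)$ is the number of items of $X_t$.
We write $c$ for the number of items outside all bodies.
It is the number of junctions in vertex mode, and $|E(S)|$ in edge mode.

\begin{theorem}\label{thm:necessary}
Let $G$ be an inflation of $(S,T)$, in either mode, and let $r\in T$.
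Let $s,d$ be positive integers with $s\ge(2N+1)d$, and suppose that $w(t)\equiv -d \pmod s$ for every $t\in T\setminus\{r\}$.
If $G$ has a connected partition $P_1,\dots,P_p$ with
\[
c+\sum_{i=1}^p \big|\,|P_i|-s\,\big| \;<\; d,
\]
then $(S,T)$ has a connector.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:necessary}}

Let $y_i$ be the number of items of $P_i$ which lie in bodies.
The parts contain $c$ other items in total, so
\begin{equation}\label{eq:error}
\sum_{i=1}^p |y_i-s| \;<\; d.
\end{equation}
A \underline{configuration} is a table of non-negative integers $x_{it}$, for $1\le i\le p$ and $t\in T$, such that
\[
\sum_{t} x_{it}=y_i \ \text{ for all } i,\qquad \sum_{i} x_{it}=w(t)\ \text{ for all } t,
\]
and $x_{it}>0$ only if $P_i$ contains an item of $X_t$.
Its \underline{support} is the bipartite graph on parts and terminals with an edge $P_it$ whenever $x_{it}>0$.

\begin{lemma}\label{lem:forest}
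There is a configuration whose support is a forest.
\end{lemma}
\begin{proof}
Counting the items of $P_i$ in $X_t$ gives a configuration.
Suppose that its support contains a cycle. The cycle is even, so colour its edges red and blue alternately.
Let $\theta$ be the smallest entry on a red edge.
Subtract $\theta$ from the red entries and add it to the blue ones.
All row and column sums are preserved, and the support loses an edge without gaining any.
Repeat until no cycle is left. \qed
\end{proof}

Fix such a configuration. The next lemma is where the choice of weights enters.

\begin{lemma}\label{lem:residue}
Let $U$ be a non-empty subset of $T\setminus\{r\}$, let $I\subseteq\{1,\dots,p\}$, and put
$z=\sum_{t\in U}w(t)-\sum_{i\in I}y_i$. If $z\ge0$, then $z>s-Nd>0$.
\end{lemma}
\begin{proof}
Put $e=|U|\,d+\sum_{i\in I}(y_i-s)$. Then $z\equiv -e\pmod s$.
By~\eqref{eq:error} and $1\le |U|\le N-1$, we have $0<e<Nd<s$.
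The least non-negative integer congruent to $-e$ is therefore $s-e$, which exceeds $s-Nd$. \qed
\end{proof}

\begin{pfof}{Theorem~\ref{thm:necessary}}
Suppose that some component of the support contains a terminal but not $r$.
Taking its terminals as $U$ and its parts as $I$ gives $z=0$, contrary to Lemma~\ref{lem:residue}.
So all terminals lie in one tree, which we root at $r$.

Let $t\ne r$ be a terminal, and let the part $P_{i(t)}$ be its parent.
Apply Lemma~\ref{lem:residue} to the terminals and parts in the subtree rooted at $t$.
Only the edge $P_{i(t)}t$ leaves this subtree, so $z=x_{i(t)t}$. Hence
\[
x_{i(t)t}>s-Nd.
\]
If a part $P_i$ had two children, we would get $y_i>2(s-Nd)\ge s+d$, contrary to~\eqref{eq:error}.
Thus the parts $P_{i(t)}$, for $t\ne r$, are distinct.

Let the terminal $\pi(t)$ be the parent of $P_{i(t)}$. The pairs $\{t,\pi(t)\}$ form a tree on $T$.
The part $P_{i(t)}$ is connected and contains items of both $X_t$ and $X_{\pi(t)}$.
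After the bodies are contracted, the subgraph it induces contains a path of $S$ from $t$ to $\pi(t)$.
Distinct parts induce edge-disjoint subgraphs, so these $N-1$ paths are edge-disjoint.
Cutting them at their interior terminals gives a connector.
\end{pfof}

\section{Upper Bound on the Error when a Connector Exists}\label{sect:upper}

This section shows that Theorem~\ref{thm:necessary} identifies the right obstruction. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sufficient}
Let $G$ be an inflation, in vertex mode, of a skeleton which has a connector.
Suppose that every body is $p$-connected and has at least $Ns$ vertices, and that the edges leaving a body have distinct ends in it.
Then for any positive integers $n_1,\dots,n_p\le s$ with sum $|V(G)|$,
there is a connected partition $V_1,\dots,V_p$ with $\big|\,|V_i|-n_i\,\big|\le c$ for all $i$.
\end{theorem}
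\begin{proof}
Choose integer demands $1\le n_i'\le n_i$ with $\sum_i n_i'=\sum_t w(t)=|V(G)|-c$.
This is possible because each body has more than $p$ vertices.
Take a connector which forms a tree on $T$, and root the tree.

We first decide how much each part takes from each body, processing children before parents.
At a terminal $t$, we begin by completing the parts left unfinished by its children.
There is at most one per child, so they need less than $Ns\le w(t)$ in total.
We then start new parts, one after another, until $w(t)$ is used up.
The last of them may be unfinished, in which case it waits at the parent of $t$.

We never run out of new parts. Indeed, the total unmet demand always equals the total unused weight,
and the parts waiting at any other terminal $t'$ need less than $w(t')$.
The same equality shows that all demands are met once the root has been processed.

Each part now draws on one body, or on two bodies joined by a connector path which no other part uses.
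In the second case, prescribe for it the two ends of that path in $G$.
The prescribed vertices are distinct, and each part has at most one in each body.
Choose further distinct vertices for the parts which have none.
At most $p$ parts draw on any body, so Theorem~\ref{thm:GL} with unit weights divides it into connected pieces
of the required sizes containing these vertices.

Add to each two-body part the junctions on its path. All parts are now connected and disjoint.
Finally, add the remaining junctions one at a time, each to a part containing one of its neighbours.
Part $i$ ends with between $n_i'$ and $n_i'+c$ vertices, and $n_i-c\le n_i'\le n_i$. \qed
\end{proof}

To compare the two theorems, fix a skeleton, let $s$ grow, and put $d=\lfloor s/(2N+1)\rfloor$.
Use complete graphs as bodies, with distinct attachment vertices and with orders between $Ns$ and $(N+1)s$.
Choose these orders to be $-d$ modulo $s$, except for one, which is chosen so that $|V(G)|=ps$ for an integer $p$.
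Then $p$ is bounded independently of $s$.
If there is a connector, $p$ parts of size $s$ can be achieved with error at most $c$.
If there is none, every connected partition into $p$ parts has a part which is off by at least $(d-c)/p=\Omega(s)$.

\section{Lower Bound for 3-Connected Cubic Graphs}\label{sect:lower}

We prove Theorem~\ref{thm:main} using a standard operation.
Let $A,A'$ be $3$-connected cubic graphs with vertices $a,a'$.
To \underline{replace} $a$ by $A'-a'$, delete $a$ and $a'$ and join their former neighbours by a perfect matching.

The result is cubic and $3$-connected.
Indeed, an edge cut which splits only one of $A-a$ and $A'-a'$ corresponds to a cut of $A$ or $A'$,
and a cut which splits neither consists of the three new edges.
A cut which splits both has at least four edges, since both graphs are $2$-connected.
If $A$ and $A'$ are planar, so is the result, because three edges can be matched in any order after a rotation and possibly a reflection.

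\parabold{Step 1: Four Copies of $B$.}
Fix a vertex $f$ of $B$ and colour its edges $1,2,3$. Colour the edges of $K_4$ properly with the same colours.
Replace each vertex of $K_4$ by a copy of $B-f$, attaching the edge of colour $i$ where the edge of colour $i$ at $f$ was attached.
Call the result $H$. It has $h=4(b-1)$ vertices.

\begin{lemma}\label{lem:H}
If $B$ is Hamiltonian, so is $H$.
Conversely, if $H$ has a connected spanning subgraph $F$ with at most three vertices of degree other than $2$, then $B$ is Hamiltonian.
\end{lemma}
\begin{proof}
A Hamiltonian cycle of $B$ uses two colours at $f$. In $K_4$, these two colours form a Hamiltonian cycle.
Following it, and traversing each copy of $B-f$ by the corresponding spanning path, gives a Hamiltonian cycle of $H$.

For the converse, some copy $Y$ of $B-f$ has only vertices of degree $2$ in $F$.
The number of edges of $F$ leaving $Y$ is even, positive and at most $3$, so it is $2$.
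Thus $F$ restricted to $Y$ consists of a path between two neighbours of $f$, and possibly some cycles.
Such a cycle would be a component of $F$, so there is none.
The path spans $Y$, and adding $f$ closes it into a Hamiltonian cycle of $B$. \qed
\end{proof}

\parabold{Step 2: The Skeleton.}
Let $Q$ be the cube with one vertex deleted. Its vertices are $z,t_1,t_2,t_3,u_1,u_2,u_3$.
The vertex $z$ is adjacent to every $t_j$, and $u_i$ is adjacent to $t_j$ exactly when $i\ne j$.
The deleted vertex was adjacent to $u_1,u_2,u_3$.

Replace every vertex $v$ of $H$ by a copy $Q_v$ of $Q$, and call the result $S$.
The terminals are the copies of $t_1,t_2,t_3$.
So there are $N=3h=12(b-1)$ terminals, $4h$ junctions and $21h/2$ edges. In both modes, $c\le 7N/2$.

\begin{lemma}\label{lem:S}
If $B$ is Hamiltonian, so is $S$. If $(S,T)$ has a connector, then $B$ is Hamiltonian.
\end{lemma}
\begin{proof}
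The path $u_1t_2u_3t_1zt_3u_2$ spans $Q$. By symmetry, any two of the $u_i$ are joined by a spanning path.
So a Hamiltonian cycle of $H$ extends to one of $S$, and Lemma~\ref{lem:H} gives the first claim.

Now take a connector which forms a tree on $T$. It has $3h-1$ paths.
No two terminals are adjacent, and the only edges between junctions are those inherited from $H$, which form a matching in $S$.
Hence a $T$-path is of one of two kinds.
An \emph{inner} path lies in one $Q_v$ and has one junction.
An \emph{outer} path uses one edge $vv'$ of $H$, and has one junction in each of $Q_v$ and $Q_{v'}$.

Let $F$ be the spanning subgraph of $H$ formed by the edges on outer paths.
It is connected, and its number $m$ of edges equals the number of outer paths.
Let $\nu_j$ be the number of its vertices of degree $j$. Summing degrees gives
\begin{equation}\label{eq:degrees}
2m=2h+\nu_3-\nu_1.
\end{equation}
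Each $Q_v$ contains at most two inner paths, since these form a forest on its three terminals.
If $v$ has degree $3$ in $F$, then outer paths occupy three of the four junctions of $Q_v$, so it contains at most one.
Therefore
\[
3h-1\le m+2h-\nu_3 .
\]
Together with~\eqref{eq:degrees}, this gives $\nu_1+\nu_3\le2$. Now apply Lemma~\ref{lem:H}. \qed
\end{proof}

\parabold{Step 3: The Weights.}
Replacing a vertex by a triangle is the replacement operation with $A'=K_4$, and it preserves Hamiltonicity.
Starting from a terminal and doing this $j$ times, always inside the growing body, gives a connected body with $2j+1$ vertices and $3j$ edges.
So we can realize any odd weight in vertex mode, and any multiple of $3$ in edge mode.

\begin{pfof}{Theorem~\ref{thm:main}}
Choose an integer $d$ with
\[
\frac{s}{3N}-3<d\le\frac{s}{3N}
\]
such that $s-d$ is odd in vertex mode, or divisible by $3$ in edge mode. Since $s\ge24N^2$, it is positive.
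Fix a terminal $r$, and set
\[
w(t)=s-d\quad(t\ne r),\qquad w(r)=Ns-c-(N-1)(s-d).
\]
We have $w(r)=s+(N-1)d-c>0$.
In vertex mode, $N$ and $c=4h$ are even, so $w(r)$ is odd.
In edge mode, $N$ and $c=21h/2$ are multiples of $3$, and so is $w(r)$.
Let $G$ be an inflation with these weights, built as in Step~3.
It is cubic and $3$-connected, it has $Ns$ items, and it is planar if $B$ is.
The construction takes polynomial time.

Part (a) follows from Lemma~\ref{lem:S}.

For part (b), suppose that $P_1,\dots,P_p$ is a connected partition with all sizes in $[(1-\eps)s,(1+\eps)s]$.
Then $p\le N/(1-\eps)\le 2N$. Using $s/(6N)\ge4N$ and $N\ge 6$, we get
\[
c+\sum_{i=1}^p\big|\,|P_i|-s\,\big|
\;\le\;\frac{7N}{2}+\frac{s}{6N}
\;\le\;\frac{s}{3N}-3\;<\;d .
\]
Also $s\ge3Nd\ge(2N+1)d$. By Theorem~\ref{thm:necessary}, the skeleton has a connector.
By Lemma~\ref{lem:S}, $B$ is Hamiltonian.
\end{pfof}

\subsection{Proofs of the Corollaries}

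\begin{pfof}{Corollary~\ref{co:edge}}
Let $B$ be Tutte's non-Hamiltonian $3$-connected cubic planar graph on $46$ vertices~\cite{Tutte}.
Then $N=540$ and $24N^2=6{,}998{,}400$.
If $B$ is the Petersen graph instead, then $N=108$ and $24N^2=279{,}936$.
In edge mode $G$ has $Ns$ edges, so every part of an $s$-partition would have exactly $s$ edges.
This is excluded by Theorem~\ref{thm:main}(b). The last statement is the vertex mode of the same theorem.
\end{pfof}

\begin{pfof}{Corollary~\ref{co:hard}}
Deciding Hamiltonicity of $3$-connected cubic planar graphs is \NP-complete~\cite{GJT}.
Given such a graph $B$, apply Theorem~\ref{thm:main} with $s=24N^2$, in edge mode for property~2 and in vertex mode otherwise.
The graph $G$ has $O(b^3)$ vertices.

Suppose that $B$, and hence $G$, is Hamiltonian.
Cutting a Hamiltonian path into intervals gives property~1.
For property~2, walk around a Hamiltonian cycle.
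At each vertex, list its non-cycle edge if it is not yet listed, and then the next cycle edge.
Consecutive edges of the list share a vertex, so every interval of the list is connected.
Property~3 follows from Igarashi's theorem~\cite{Igarashi} that a path has a connected EF1 allocation
for any number of agents with monotone valuations.

Suppose that $B$ is not Hamiltonian. Then Theorem~\ref{thm:main}(b) rules out properties~1 and~2.
For property~3, take $N$ agents who value every vertex at $1$.
In an EF1 allocation the bundle sizes differ by at most one, so they all equal $s$, which is again impossible.
\end{pfof}

\begin{pfof}{Corollary~\ref{co:tough}}
Take the line graph of an edge-mode example from Corollary~\ref{co:edge}.
It is claw-free and $3$-connected, and it is not AP.
By a theorem of Matthews and Sumner~\cite{MS}, the toughness of a non-complete claw-free graph is half its connectivity.
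\end{pfof}

\section{Discussion and Open Problems}

Together with~\cite{JRP}, our results show that $4$ is the exact edge-connectivity which guarantees $s$-partitions for all $s$.
They also show that arbitrary partitionability cannot be recognized in polynomial time unless $\textsf{P}=\NP$.
The following questions remain.
\begin{itemize}
\item We prove \NP-hardness of recognizing AP graphs, but not membership in \NP. Is the problem in \NP, or is it $\Pi_2^p$-complete?
\item What is the smallest $s$ for which some $3$-edge-connected graph has no $s$-partition?
It lies between $5$ and $279{,}936$. We have not tried to optimize the upper bound.
\item Our graphs have many non-trivial $3$-edge-cuts. Does every cyclically $4$-edge-connected cubic graph have an $s$-partition for every $s$?
\item Is there a constant $t$ such that every $t$-tough graph is AP? By Corollary~\ref{co:tough}, it must exceed $3/2$.
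\end{itemize}

\end{document}
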